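\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}{\indent Lemma}[section]
\newtheorem{corollary}{\indent Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\pf}{{\it\bfseries Proof.}\ }
\newcommand{\eop}{$\hfill\Box$\medskip}

\begin{document}

\title{\LARGE Front position and convergence to the sharp wave\\
for degenerate diffusion equations with time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spreading of solutions of $u_t=\Delta u^m-d(u)+b(u(t-r,x))$ in $\R^n$, with $m>1$ and $r\ge0$. Xu, Ji, Mei and Yin located the free boundary up to an error $o(t)$ for data supported in a half space. Under the same hypotheses on $b$ and $d$, we locate it up to a bounded error for initial supports of arbitrary shape: the time at which the front reaches a point is given by the logarithm of an explicit integral over the initial support. For convex supports the solution converges to the sharp traveling wave. For all nontrivial compactly supported data, without any symmetry, the free boundary is
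$|x|=c^*t-(n-1)\gamma\log(c^*t)+s_\infty(x/|x|)+o(1)$
with a constant $\gamma>0$ and a Lipschitz function $s_\infty$. For $r=0$ this confirms an expectation of Du, G\'arriz and Quir\'os in the case of porous medium diffusion and the monostable reactions considered here.
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{eq-main}
\begin{cases}
u_t=\Delta u^m-d(u)+b(u(t-r,x)),\quad &x\in\R^n,\ t>0,\\
u(s,x)=u_0(s,x), &x\in\R^n,\ s\in[-r,0],
\end{cases}
\end{equation}
where $n\ge1$, $m>1$, $r\ge0$, and $u_0$ is nonnegative, bounded and continuous. The unknown is the density of the adults of a species that needs the time $r$ to mature, and $b$, $d$ are its birth and death functions. The nonlinear diffusion expresses that individuals move in response to crowding. As a consequence the occupied region has a free boundary. We ask where this boundary lies at large times and what the solution looks like behind it.

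For $m=1$ and $r=0$, solutions with compactly supported data converge to a traveling wave with a logarithmic lag and a Lipschitz angular shift. This is due to Roquejoffre, Rossi and Roussier-Michon \cite{RRR} for the Fisher--KPP equation and to Roquejoffre and Roussier-Michon \cite{RR} for bistable equations. Nearly planar fronts are studied in \cite{MN,Kiyono}. For general unbounded supports, Hamel and Rossi locate the level sets up to $o(t)$, and they obtain logarithmic estimates for some subgraphs in the KPP case; see \cite{HR}, and \cite{GHR} for periodic media.

For $m>1$ and $r=0$, convergence to the sharp wave on the line goes back to Bir\'o \cite{Biro}; see \cite{JNLS} for equations with advection. Du, Quir\'os and Zhou \cite{DQZ} found the logarithmic lag in higher dimensions for the logistic reaction. Du, G\'arriz and Quir\'os \cite{DGQ} extended this to doubly nonlinear diffusion and to general reactions that are nondegenerate at the positive equilibrium. Both papers prove convergence for radial data, and they locate the front up to $O(1)$ for nonradial compactly supported data. Convergence with a Lipschitz angular shift is stated in \cite[Section 2.4]{DGQ} as the best result to be expected.

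Much less is known for $m>1$ and $r>0$. The sharp wave was constructed in \cite{Non20}, the dependence of its speed $c^*$ on the delay is studied in \cite{MXY}, and the stability of noncritical waves of a nonlocal model is proved in \cite{LMY}. The closest work is that of Xu, Ji, Mei and Yin \cite{XJMY}. They assume that, for a unit vector $\nu$ and a continuous $\phi_0\ge0$, $\phi_0\not\equiv0$,
\begin{equation}\label{eq-half}
\operatorname{supp}u_0(s,\cdot)\subset\Pi:=\{x:(x-x_0)\cdot\nu\ge0\},\qquad u_0(s,x)\ge\phi_0((x-x_0)\cdot\nu),
\end{equation}
and they prove that the front lies at distance $c^*t+o(t)$ from $\Pi$.

Our aim is to replace $o(t)$ by $O(1)$ for supports of any shape, and by $o(1)$ for compact supports. There are three obstacles.

First, the wave need not be Lipschitz at its edge, and the delay copies this singularity into the interior. We therefore modify the barriers of Fife and McLeod \cite{FM} by writing them as functions of $t-T(x)$, so that the delay acts on them as an exact shift. The phase $T$ must then approximately solve $|\nabla T|^2=1+2\gamma\Delta T$, in units with $c^*=1$. This is the familiar law of motion by curvature with a constant driving force (compare \cite{MN,DQZ}), and the Hopf--Cole transform makes it linear.

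Second, the Hopf--Cole solution has ridges where fronts collide, and there it is not a valid approximation. We deform it, separately for each point of observation, so that only the fronts heading for that point matter.

Third, the strong maximum principle fails at the free boundary. We use the sliding method of Berestycki and Hamel \cite{BH}, with a weighted $L^1$ estimate near the edge. No regularity of the free boundary is needed.

We now state the results. As in \cite{XJMY}, we assume throughout that, for some $\kappa>0$,
\begin{equation}\label{eq-H}
\begin{gathered}
b,d\in C^2([0,\infty)),\quad b(0)=d(0)=0,\quad b'\ge0,\quad d'\ge0,\quad b'(0)>d'(0),\\
(b(s)-d(s))(s-\kappa)<0\quad\text{for }s\in(0,\infty)\setminus\{\kappa\}.
\end{gathered}
\end{equation}
Thus $b'(\kappa)\le d'(\kappa)$, and equality is allowed. We use the following known result.

\begin{theorem}[\cite{Non20}; see {\cite[Theorem 1.1]{XJMY}}]\label{th-wave}
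There are a unique $c^*>0$ and a unique continuous nondecreasing function $\phi^*$, zero on $(-\infty,0]$, positive on $(0,\infty)$, with $\phi^*(+\infty)=\kappa$, such that $\phi^*(x_1+c^*t)$ is a weak solution of the equation in \eqref{eq-main}.
\end{theorem}

Let $E\subset\R^n$ be closed, $\emptyset\ne E\ne\R^n$, and put $\rho(x)=\dist(x,E)$ and $E_1=\{\rho\le1\}$. We say that $u_0$ is \emph{carried by $E$} if, for some $N_0\ge1$,
\begin{equation}\label{eq-data}
\begin{gathered}
u_0\le N_0,\qquad u_0(s,x)=0\ \text{ whenever }\rho(x)\ge N_0,\\
\text{for each $y\in\partial E$,\quad $u_0(0,\cdot)\ge1/N_0$ on some ball of radius $1/N_0$ in $B_{N_0}(y)$.}
\end{gathered}
\end{equation}
This puts no restriction on $E$. The second line only excludes parts of the support where the data are arbitrarily small. The \emph{arrival time} of the front is
$$\tau(x)=\inf\{t\ge0:u(t,x)>0\}.$$
By Lemma \ref{le-basic} below, $\{u(t,\cdot)>0\}=\{\tau<t\}$ for $t>0$. Let $\gamma=\gamma(m,r,b,d)>0$ be the constant defined by the linear problem \eqref{eq-gamma}, and set
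\begin{equation}\label{eq-HE}
H_E(x)=-2\gamma\log\int_{E_1}G(x-y)\,dy,\qquad G(x)=|x|^{-\frac{n-1}2}e^{-|x|/(2\gamma)}.
\end{equation}

\begin{theorem}[Position of the front]\label{th-main}
If $u_0$ is carried by $E$, then
$$|c^*\tau(x)-H_E(x)|\le C\qquad\text{for all }x\notin E.$$
Moreover, for each $\varepsilon>0$ we have $|u(t,x)-\kappa|\le\varepsilon$ whenever $x\notin E$ and $c^*t\ge H_E(x)+C_\varepsilon$. The constants depend on the data only through $N_0$; in particular they do not depend on $E$.
\end{theorem}

The set $E_1$ contains the unit ball around a point of $E$ nearest to $x$, and it does not meet $B_{\rho(x)-1}(x)$. Hence
\begin{equation}\label{eq-log}
|H_E-\rho|\le(n-1)\gamma\log(2+\rho)+C.
\end{equation}
Both signs occur with the full constant. For a subspace $E$ of dimension $j<n$ one has $H_E=\rho+(n-1-j)\gamma\log(2+\rho)+O(1)$. At the center of a spherical hole of $E$ one has $H_E=\rho-(n-1)\gamma\log(2+\rho)+O(1)$.

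\begin{theorem}[Convex supports]\label{th-convex}
If $u_0$ is carried by a convex set $E$, then, as $\rho(x)\to\infty$,
$$\sup_{t\ge0}\big|u(t,x)-\phi^*(c^*t-c^*\tau(x))\big|\to0,\qquad
c^*\tau(x+z)-c^*\tau(x)-z\cdot\nabla\rho(x)\to0,$$
the latter locally uniformly in $z\in\R^n$.
\end{theorem}

\begin{theorem}[Compact supports]\label{th-compact}
Let $u_0\not\equiv0$ vanish for $|x|\ge R_0$. There is a function $s_\infty$ on $\mathbb S^{n-1}$, with $|s_\infty(\omega)-s_\infty(\omega')|\le R_0|\omega-\omega'|$, such that
$$\lim_{t\to\infty}\ \sup_{x\ne0}\Big|u(t,x)-\phi^*\Big(c^*t-(n-1)\gamma\log(c^*t)+s_\infty\big(\tfrac x{|x|}\big)-|x|\Big)\Big|=0.$$
For large $t$ the set $\{u(t,\cdot)>0\}$ has the form $\{l\omega:\omega\in\mathbb S^{n-1},\ 0\le l<R(t,\omega)\}$, and
$$R(t,\omega)=c^*t-(n-1)\gamma\log(c^*t)+s_\infty(\omega)+o(1)\qquad\text{uniformly in }\omega.$$
\end{theorem}

\begin{corollary}\label{co-half}
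Assume \eqref{eq-half} and write $\xi=(x-x_0)\cdot\nu$. Then $\sigma(x):=-\xi-c^*\tau(x)$ is bounded in $\{\xi<0\}$, and
$$\lim_{t\to\infty}\ \sup_{\xi<0}|u(t,x)-\phi^*(\xi+c^*t+\sigma(x))|=0.$$
If $n=1$, or if $u_0$ is periodic with respect to a lattice spanning $\nu^\perp$, then $\sigma(x)$ tends uniformly to a constant as $\xi\to-\infty$.
\end{corollary}

To our knowledge, Theorems \ref{th-main}--\ref{th-compact} are new for $n\ge2$ even without delay. The angular shift cannot be removed by a change of origin. Indeed, if $u_0$ is carried by a compact set $E$, Theorem \ref{th-main} gives
$$s_\infty(\omega)=2\gamma\log\int_{E_1}e^{\omega\cdot y/(2\gamma)}dy+O(1)$$
uniformly in $E$, and for a long segment this is far from every affine function of $\omega$. Convexity cannot be dropped from Theorem \ref{th-convex}: for the union of two nonparallel half spaces, $c^*\tau=\rho+O(1)$, so the front keeps a corner. We obtain no rate of convergence, and we do not treat nonmonotone birth functions.

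Theorem \ref{th-main} is proved in Section 2 and the remaining results in Section 3.

\section{Proof of the main result}

We replace $t$ by $c^*t$, $r$ by $c^*r$, and $b,d$ by $b/c^*,d/c^*$. This preserves \eqref{eq-H} and gives
\begin{equation}\label{eq-A}
u_t=\Delta A(u)-d(u)+b(u(t-r,x)),\qquad A(u)=u^m/c^*.
\end{equation}
The wave $\phi=\phi^*$ now has speed one. In this section $u_0$ is carried by $E$. Unless stated otherwise, positive constants $c,C$ depend only on the equation, $n$ and $N_0$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

We use the standard theory of the porous medium equation with a bounded source, applied step by step in time \cite{PME,DF}. The solution is continuous, $0\le u\le\max\{N_0,\kappa\}$, and $\nabla A(u)\in L^2_{\rm loc}$. It is uniformly H\"older continuous for $t\ge1$, and it is classical where $u>0$ and $t>r$.

Upper and lower solutions are bounded, continuous, nonnegative functions $U$ with $\nabla A(U)\in L^2_{\rm loc}$ and $U_t-\Delta A(U)\in L^1_{\rm loc}$ that satisfy the corresponding inequality in \eqref{eq-A}. If $u_1$ is a lower and $u_2$ an upper solution, Kato's inequality \cite{Otto,Carrillo} shows that $z=(u_1-u_2)_+$ satisfies
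\begin{equation}\label{eq-kato}
z_t\le\Delta(\tilde az)-\tilde dz+(\tilde bz)(t-r,x)
\end{equation}
in distributions. Here $\tilde a,\tilde d,\tilde b\ge0$ are the difference quotients of $A,d,b$ between $u_1$ and $u_2$.

This yields the \emph{comparison principle} in sets $\{x\in\Omega,\ t<t^*(x)\}$ with $\Omega$ open and $t^*$ continuous. If $u_1\le u_2$ for $t_0-r\le t\le t_0$, and also near every boundary point with $t_0<t<t_1$, then $u_1\le u_2$ for $t_0<t<t_1$. To see this, extend $z$ by zero, test \eqref{eq-kato} with $e^{-\langle x\rangle}$ and apply Gronwall's lemma.

\begin{lemma}\label{le-basic}
Let $t_0\ge0$.

{\rm(i)} $\limsup_{t\to\infty}\sup_xu\le\kappa$. If $u(t_0,x_0)>0$, then $u(t,x_0)>0$ for all $t\ge t_0$.

{\rm(ii)} For each $\varepsilon\in(0,1)$ there is $T_\varepsilon$ such that $u(t_0,\cdot)\ge\varepsilon$ on $B_\varepsilon(x_0)$ implies $u\ge\kappa-\varepsilon$ on $[t_0+T_\varepsilon,\infty)\times B_{1/\varepsilon}(x_0)$.

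{\rm(iii)} For each $T>0$ there is $c_T>0$ with the following property. If $u=0$ on $[t_0-r,t_0]\times B_R(x_0)$ and $u\le c_TR^{2/(m-1)}$ on $[t_0,t_0+T]\times\partial B_R(x_0)$, then $u(\cdot,x_0)=0$ on $[t_0,t_0+T]$.
\end{lemma}
\pf
Solutions of $V'=-d(V)+b(V(t-r))$ with positive constant history converge monotonically to $\kappa$. This gives the first claim of (i).

Let $x_0=0$ and $\varphi=(1-|x|^2/\varepsilon^2)_+^2$, so that $\Delta\varphi\ge-N\varphi$ for some $N$. Since $m>1$ and $b'(0)>d'(0)$, there is $\sigma\in(0,\min\{\varepsilon,\kappa\})$ with $NA<b-d$ on $(0,\sigma]$. For large $N'$, the function $\sigma e^{-N'(t-t_0)}\varphi^{1/m}$ is a lower solution of the equation without birth term, of which $u$ is an upper solution. This proves the second claim of (i). In (ii) it gives $u\ge v:=\sigma e^{-N'r}\varphi^{1/m}$ for $t_0\le t\le t_0+r$.

The function $v$ is a stationary lower solution of \eqref{eq-A}. So the solution with history $v$ increases, locally uniformly, to a stationary solution $v_\infty\le\kappa$. The function $A(v_\infty)$ is superharmonic, hence positive. Given $y$, the largest multiple of $\varphi(\cdot-y)$ below $A(v_\infty)$ touches it at a point where $(b-d)(v_\infty)\le NA(v_\infty)$, and thus where $v_\infty>\sigma$. As $\varphi$ is largest at its center, $v_\infty(y)>\sigma$. Comparison with $V$ gives $v_\infty\equiv\kappa$, and (ii) follows.

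For (iii), let $b(u)\le Nu$ on the range of $u$. If $c_T$ is small, $2c_Te^{(N+1)(t-t_0)}|x|^{2/(m-1)}$ is an upper solution of $U_t=\Delta A(U)+NU(t-r,x)$ for $t\le t_0+T$. Since $u$ is a lower solution of this equation, (iii) follows by comparison.
\eop

{\bf The linearized wave equation.}
Functions of $s>0$ are extended by zero to $s\le0$, and $f_r(s)=f(s-r)$. Put
$$\Theta=A(\phi),\quad \psi=\Theta',\quad a=A'(\phi),\quad \varpi=\phi+\phi',\quad a_\infty=A'(\kappa),\quad\lambda=\frac1{2a_\infty}.$$
The wave equation is
\begin{equation}\label{eq-wave}
\psi'=\phi'+d(\phi)-b(\phi_r).
\end{equation}

\begin{lemma}\label{le-profile}
On $(0,\infty)$ we have $\phi\in C^2$ and $\phi'>0$. As $s\to0$, $\psi=\phi\,(1+O(s))$ and $a=(m-1)s\,(1+O(s))$. As $s\to\infty$, the functions $\psi,\psi',a'$ tend to zero. There is $\mu_0>0$ with $\psi\ge ce^{-\mu_0s}$ for $s\ge1$. In particular,
\begin{equation}\label{eq-bounds}
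\Theta+\psi\le C\phi,\qquad|\psi'|+\phi/a\le C\varpi,\qquad|a'|\le C.
\end{equation}
\end{lemma}
\pf
Integration gives $\psi=\phi+\int_0^s(d(\phi)-b(\phi_r))$. Together with $a'=(m-1)\psi/\phi$, this yields the regularity and the behavior at $0$.

Suppose that $\psi(s_0)=0$ with $s_0>0$. Then $\psi'(s_0)=0$, so $d(\phi(s_0))=b(\phi_r(s_0))$. For $s<s_0$ we get $\psi'(s)\ge d(\phi(s))-d(\phi(s_0))\ge-C\int_s^{s_0}\psi/a$. Gronwall's lemma gives $\psi=0$ on $(0,s_0]$, which is impossible.

Next, $\psi'=\psi/a+f$ with $f\to0$. If $\psi(s_0)>a_\infty\sup_{s\ge s_0}|f|$, then $\psi$ increases after $s_0$ and $\Theta$ is unbounded. Hence $\psi\to0$, and then $\psi',a'\to0$.

Finally, $b(\phi_r)$ is nondecreasing, so $w=\psi'/\psi$ satisfies $w'\le-w^2+w/a+C$ a.e.\ on $[1,\infty)$. If $w\le-\sqrt{2C}$ somewhere, then $w$ reaches $-\infty$ in finite time, which is impossible. We take $\mu_0=\sqrt{2C}$.
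\eop

Linearizing \eqref{eq-wave} in the unknown $A(\phi)$ gives the operator
$$\cL w=\Big(\frac wa\Big)'-w''+d'(\phi)\frac wa-\Big(b'(\phi)\frac wa\Big)_r.$$
Let $X_\mu$ be the space of $w\in C^2(0,\infty)$ for which $|w|/\Theta+|w'|/\phi+|w''|/\varpi\le Ce^{\mu s}$ for some $C$. By \eqref{eq-bounds}, $|\cL w|\le C\varpi e^{\mu s}$ for such $w$.

\begin{lemma}[Correctors]\label{le-corr}
There is a unique pair $(\gamma,\chi)\in\R\times X_{\lambda/2}$ with
\begin{equation}\label{eq-gamma}
\cL\chi+2\gamma\psi'=\psi,
\end{equation}
and $\gamma>0$. There are also $\chi_0\in X_\lambda$ and $c_1,c_2>0$ with
\begin{equation}\label{eq-chi0}
\cL\chi_0+2\psi'\ge c_1\varpi e^{\lambda s},\qquad \lim_{s\to\infty}e^{-\lambda s}\chi_0(s)=c_2.
\end{equation}
\end{lemma}
\pf
Step I. Let $g=(b(\phi_r))'\ge0$, which is locally integrable, and $I(s)=\exp\int_1^sa^{-1}$. Near $0$ we have $(\log\phi)'=1/a+O(1)$, so $I$, $\phi$ and $\psi$ are comparable there. For $s\ge1$ we have $I\ge ce^{2\lambda s}$.

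Differentiating \eqref{eq-wave} gives $\cL\psi=0$ a.e. For $w=\psi h$ and $J=\psi w'-\psi'w=\psi^2h'$, the equation $\cL w=f$ therefore reads $(J/I)'=(\psi/I)(g(h-h_r)-f)$. Let $f$ be locally integrable and $O(\phi')$ near $0$. The solutions $w\in W^{2,1}_{\rm loc}(0,\infty)$ with $w=O(\Theta)$ and $w'=O(\phi)$ near $0$ correspond exactly to the locally Lipschitz solutions of
\begin{equation}\label{eq-volt}
h'(s)=\frac{I(s)}{\psi(s)^2}\int_0^s\frac\psi I\big(g\,(h-h_r)-f\big),\qquad h=0\ \text{ on }(-\infty,0].
\end{equation}
The term with $g$ vanishes on $(0,r)$, and everywhere if $r=0$. As $h-h_r=\int_{s-r}^sh'$, this is a Volterra equation for $h'$ with a nonnegative, locally bounded kernel. So it has a unique solution, and we write $w_f=\psi h$.

If $f>0$, then $h'\le0$ and $-J\ge cI$ on $[1,\infty)$. Since $\psi$ and $\psi'$ are bounded there,
\begin{equation}\label{eq-grow}
|w_f|+|w_f'|\ge c_fe^{2\lambda s}\quad\text{for }s\ge1,\text{ if }f>0.
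\end{equation}
A direct computation gives
\begin{equation}\label{eq-f0}
s\psi+2w_{\psi'}=w_{f_0},\qquad f_0:=\phi'+rg>0.
\end{equation}
In particular $w_{\psi'}\notin X_{\lambda/2}$.

Step II. Let $f$ be continuous with $0<f\le C\varpi$. For $0<\mu\le\lambda$,
$$\lim_{s\to\infty}e^{-\mu s}\cL e^{\mu s}=\frac\mu{a_\infty}-\mu^2+\frac{d'(\kappa)-b'(\kappa)e^{-\mu r}}{a_\infty}>0.$$
Choose $S>r+1$ with $\cL e^{\lambda s/2}\ge ce^{\lambda s/2}$ on $[S,\infty)$. For $N>S$ choose a unit vector $(p_N,p_N')\in\R^2$ such that $w_N=p_Nw_f-p_N'w_{\psi'}$ vanishes at $N$.

Let $M$ be the maximum of $|w_N|e^{-\lambda s/2}$ on $[S-r,N]$. If it is attained in $(S,N)$, then $\cL(Me^{\lambda s/2}\mp w_N)\le0$ at that point for one of the signs, so $cM\le|\cL w_N|\le C$ there. Otherwise it is attained in $[S-r,S]$. In both cases $M$ is bounded independently of $N$.

Along a subsequence we obtain a unit vector $(p,p')$ with $w=pw_f-p'w_{\psi'}=O(e^{\lambda s/2})$. By the equation and interpolation on unit intervals, $w\in X_{\lambda/2}$. As $w_{\psi'}\notin X_{\lambda/2}$, we have $p\ne0$, and there is exactly one $\Gamma$ with $w:=w_f-2\Gamma w_{\psi'}\in X_{\lambda/2}$. If $\Gamma\le0$, then $w-\Gamma s\psi=w_{f-\Gamma f_0}$ contradicts \eqref{eq-grow}. Hence $\cL w+2\Gamma\psi'=f$ with $\Gamma>0$. The choice $f=\psi$ gives \eqref{eq-gamma}.

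Step III. The function $\cL(\Theta e^{\lambda s})/(\varpi e^{\lambda s})$ is bounded and has a positive limit at infinity. So $\cL(\Theta e^{\lambda s})+N\varpi\ge c\varpi e^{\lambda s}$ for large $N$. Take $(\Gamma,w)$ from Step II with $f=N\varpi$, and put $\chi_0=(\Theta e^{\lambda s}+w)/\Gamma$.
\eop

For $r=0$, formula \eqref{eq-volt} gives $\gamma=\int_0^\infty\psi^2I^{-1}\big/\int_0^\infty\psi\phi'I^{-1}$; compare \cite{DQZ}. For $u_t=\Delta u^2+u-u^2$ one has $\phi=(1-e^{-s/2})_+$ and $\gamma=1/2$.

\medskip
{\bf Barriers with a curved front.}
For $H\in C^4(\Omega)$, with $\Omega$ open, put
$$\cP[H]=|\nabla H|^2-1-2\gamma\Delta H,\qquad K=\frac{|\nabla H|^2-1}{2\gamma}=\Delta H+\frac{\cP[H]}{2\gamma}.$$
Let $q$ be a smooth positive function on an interval containing $H(\Omega)$, and let $Q$ be a primitive of $q$. In formulas on $\Omega$, the functions $q,q',q''$ are evaluated at $H(x)$. Set
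$$\theta=\frac{\lambda}{4(\lambda+\mu_0)}\in(0,1/4).$$
The small constants $\eta$ and $q_*$ will be fixed in the next two lemmas. We call $(H,q)$ an \emph{upper phase} (upper signs) or a \emph{lower phase} (lower signs) if, in $\Omega$,
\begin{equation}\label{eq-phase}
\begin{gathered}
q\le q_*,\qquad|q'|+|q''|\le\eta q,\qquad|K|+|\Delta H|\le q^{1-\theta},\\
|\nabla K|+|\Delta K|\le\eta q,\qquad\pm\cP[H]\le\eta q.
\end{gathered}
\end{equation}
With such a phase we associate
$$T=H\mp Q(H),\quad s=t-T(x),\quad\ell=\lambda^{-1}\log(\eta/q),\quad\cQ=\{(t,x):x\in\Omega,\ s<\ell(x)\}.$$
The barrier $U$ is defined in $\cQ$ by
$$A(U)=\Theta(s)+Y,\qquad Y=-K\chi(s)\pm q\chi_0(s).$$
It vanishes for $s\le0$.

\begin{lemma}\label{le-barrier}
There are $\eta\in(0,1/4)$ and $\delta,c_0>0$ such that the following holds if $q_*$ is small.

{\rm(i)} $U$ is an upper, respectively lower, solution in $\cQ$. Also $\phi(s)/2\le U\le2\phi(s)$ and $|\nabla H|,|\nabla T|\le2$.

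{\rm(ii)} $\pm(U-\kappa)\ge2\delta$ when $s=\ell$.

{\rm(iii)} For each $\varepsilon\in(0,1]$ there is $q_\varepsilon>0$ such that, at the points where $q\le q_\varepsilon$,
\begin{align*}
A(U)&\ge\Theta(s-\varepsilon)+c_0q\quad\text{for }\varepsilon\le s\le\ell\quad\text{(upper phase)},\\
A(U)&\le\Theta(s+\varepsilon)-c_0q\quad\text{for }0\le s\le\ell\quad\text{(lower phase)}.
\end{align*}
\end{lemma}
\pf
(i) Let $0<s\le\ell$, $P=qe^{\lambda s}\le\eta$ and $N=(\eta P)^{1/2}$, so that $P\le N\le\eta$. For small $q_*$ we have $q^{1-\theta}\le(\eta q)^{1/2}$. With constants independent of $\eta$, \eqref{eq-phase} gives
\begin{gather*}
Y=O(N\Theta),\quad Y_s=O(N\phi),\quad Y_{ss}=O(N\varpi),\quad|\nabla_xY_s|+|\Delta_xY|=O(\eta P\phi),\\
|\nabla T|^2=1+2\gamma K\mp2q+O(\eta q),\qquad\Delta T=\Delta H+O(\eta q).
\end{gather*}
Here the $x$-derivatives of $Y$ are taken at fixed $s$. Both $|\nabla T|^2-1$ and $\Delta T$ are $O(N)$. Hence
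\begin{align*}
\Delta A(U)&=|\nabla T|^2(\psi'+Y_{ss})-\Delta T\,(\psi+Y_s)-2\nabla T\cdot\nabla_xY_s+\Delta_xY\\
&=\psi'+Y_{ss}+(2\gamma K\mp2q)\psi'-\psi\Delta H+O(\eta P\varpi).
\end{align*}
Next, $U=\phi\,(1+Y/\Theta)^{1/m}$ and $\Theta=a\phi/m$, and $\phi\,\partial_s(Y/\Theta)=O(N\varpi)$ by \eqref{eq-bounds}. Therefore
$$U=\phi+Y/a+O(N^2\phi),\qquad U_t=\phi'+(Y/a)_s+O(N^2\varpi).$$
The value $U(t-r,x)$ is obtained by replacing $s$ with $s-r$ and changing nothing else. We expand $b$ and $d$ and use \eqref{eq-wave} and \eqref{eq-gamma}. This gives
$$U_t-\Delta A(U)+d(U)-b(U(t-r,x))=-\frac{\cP[H]}{2\gamma}\psi\pm q(\cL\chi_0+2\psi')+O(\eta P\varpi).$$
By \eqref{eq-chi0}, $\pm$ this expression is at least $(c_1-C\eta)P\varpi$. We fix $\eta$ so small that this is positive and that the stated bounds hold. Since $U$ and $\nabla A(U)$ vanish continuously at $s=0$ and $\varpi$ is locally integrable, the inequality holds weakly across $s=0$.

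(ii) At $s=\ell$ we have $|K\chi|\le Cq^{1/2-\theta}$. So $A(U)\to A(\kappa)\pm c_2\eta$ there as $q\to0$.

(iii) By Lemma \ref{le-profile}, $\Theta(s+\varepsilon)-\Theta(s)\ge c_\varepsilon e^{-\mu_0s}$ for $s\ge0$. By \eqref{eq-chi0}, $\chi_0\ge2c_0e^{\lambda s}-Ce^{-\mu_0s}$ for some $c_0>0$. By the choice of $\theta$,
$$|K\chi|\le Cq^{1-\theta}e^{\lambda s/2}=Cq^\theta(qe^{\lambda s})^{1-2\theta}(e^{-\mu_0s})^{2\theta}\le Cq^\theta(qe^{\lambda s}+e^{-\mu_0s}).$$
These three estimates give both inequalities when $q$ is small.
\eop

We decrease $\delta$ so that $\delta<\kappa/2$ and
\begin{equation}\label{eq-delta}
\bar b-\min_{[\kappa-\delta,\kappa]}d'\le\frac\lambda{24},\qquad\bar b:=\max_{[\kappa-\delta,\kappa]}b'.
\end{equation}
By Lemma \ref{le-basic}(i) and (iii), there are $t_*>0$ and $\rho_*$ such that $u\le\kappa+\delta$ for $t\ge t_*$, and $u(t,x)=0$ if $t\le t_*$ and $\rho(x)\ge\rho_*$. Define
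$$\hat\tau(x)=\inf\{t\ge0:u\ge\kappa-\delta\text{ on }[t,\infty)\times B_1(x)\}\ \ge\ \tau(x).$$
By \eqref{eq-data} and repeated use of Lemma \ref{le-basic}(ii),
\begin{equation}\label{eq-linear}
\hat\tau\le C\ \text{ on }\partial E,\qquad\hat\tau(x')\le\hat\tau(x)+C(1+|x-x'|).
\end{equation}
The \emph{collar} of $\Omega$ is $\Omega'=\{x\in\Omega:\dist(x,\partial\Omega)<2\}$. Inequalities involving $u$ are understood for $t\ge-r$.

\begin{lemma}[Comparison with the barriers]\label{le-trap}
If $q_*$ is small, the following holds for every $t_1\le\infty$.

{\rm(i)} Consider an upper phase with $\rho\ge\rho_*$ in $\Omega$. If $u\le U$ in $\cQ\cap\{x\in\Omega',\,t<t_1\}$, then $u\le U$ in $\cQ\cap\{t<t_1\}$.

{\rm(ii)} Consider a lower phase with $T\ge0$. If $U\le u$ in $\cQ\cap\{x\in\Omega',\,t<t_1\}$, then $U\le u$ in $\cQ\cap\{t<t_1\}$. Moreover $\hat\tau(x)\le T(x)+C$ whenever $x\in\Omega\setminus\Omega'$ and $T(x)+3<t_1$.

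{\rm(iii)} There is $C_*$ such that, for a lower phase, $U(t,x)\le u(t,x)$ at all $(t,x)\in\cQ$ with $T(x)\ge\hat\tau(x)+C_*\ell(x)$.
\end{lemma}
\pf
(i) We have $u=0$ in $\Omega$ for $t\le t_*$, and $u<U$ on $\{s=\ell,\ t\ge t_*\}$. The comparison principle applies.

(ii) Suppose that $U\le u$ in $\cQ\cap\{t<t'\}$; this is true for $t'=0$. Let $x\in\Omega\setminus\Omega'$ satisfy $T(x)+3<t'$. At time $T(x)+3$ we have $1\le s\le5<\ell$ on $B_1(x)$, so $u\ge\phi(1)/2$ there. By Lemma \ref{le-basic}(ii), $\hat\tau(x)\le T(x)+C$.

Take $q_*$ so small that $\ell>C+5$. Every point $(t,x)$ with $s=\ell$, $x\notin\Omega'$ and $t<t'+1$ then has $T(x)+3<t'$ and $u(t,x)\ge\kappa-\delta>U(t,x)$. The comparison principle gives $U\le u$ for $t<\min\{t'+1,t_1\}$. We conclude by induction.

(iii) Let $x=0$, and write $T,\ell,q$ for the values at this point. Put $R=N\ell$, with $N\ge2$ to be chosen, and $t_2=T-1-R$. If $C_*$ is large in terms of $N$, then $t_2\ge1$, and \eqref{eq-linear} gives $u\ge\kappa-\delta$ on $[t_2,\infty)\times B_R$.

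The planar wave $v=\phi(t-T+1-x_1)$ vanishes in $B_R$ for $t\le t_2$. Let $z=(v-u)_+$. Where $z>0$ in $B_R$, both $u$ and $v$ lie in $[\kappa-\delta,\kappa]$. Let $\zeta$ be $e^{-\lambda\langle x\rangle/2}$ times a standard cutoff of $B_R$ that equals $1$ on $B_{R-1}$. Then $\Delta\zeta\le\frac14\lambda^2\zeta+Ce^{-\lambda R/2}$. By \eqref{eq-kato} and \eqref{eq-delta}, the quantity $J(t)=\int z\zeta\,dx+\bar b\int_{t-r}^t\int z\zeta$ satisfies
$$J'\le\tfrac\lambda6J+CR^ne^{-\lambda R/2},\qquad J(t_2)=0.$$
Hence $J\le CR^ne^{-\lambda R/6}$ up to the time $t_2+2R\ge T+\ell$. By H\"older continuity, $z(t,0)\le Ce^{-cR}$ for $t\le T+\ell$. For large $N$ and small $q_*$ this gives $a_\infty z(t,0)\le e^{-2\lambda\ell}=(q/\eta)^2\le c_0q$.

Thus $A(u(t,0))\ge\Theta(s+1)-c_0q$ for $0\le s\le\ell$. It remains to apply Lemma \ref{le-barrier}(iii) with $\varepsilon=1$, taking $q_*\le q_1$.
\eop

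From now on $\eta,\delta,q_*,C_*$ are fixed.

\begin{lemma}\label{le-radial}
For all $x,x'$,
\begin{equation}\label{eq-radial}
\hat\tau(x')\le\hat\tau(x)+|x-x'|+(n-1)\gamma\log(2+|x-x'|)+C.
\end{equation}
Consequently,
\begin{equation}\label{eq-crude}
\hat\tau\le H_E+C\log(2+\rho)\qquad\text{outside }E.
\end{equation}
\end{lemma}
\pf
Let $x=0$, $H(x')=|x'|+(n-1)\gamma\log|x'|$ and $q(h)=h^{-1-\theta}$. Then $K$ and $\Delta H$ are $O(|x'|^{-1})$, while $\nabla K$, $\Delta K$ and $\cP[H]$ are $O(|x'|^{-2})$. So $(H,q)$ is a lower phase outside a fixed large ball. Take $Q(h)=\hat\tau(0)+C'-h^{-\theta}/\theta$. For large $C'$, \eqref{eq-linear} gives $T\ge\hat\tau+C_*\ell$ in the collar. Lemma \ref{le-trap}(iii) and (ii) yield \eqref{eq-radial} beyond the collar, and \eqref{eq-linear} covers the remaining points.

To get \eqref{eq-crude}, start from a nearest point of $E$ and use \eqref{eq-log}.
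\eop

{\bf Phases adapted to a point of observation.}
We place the point at which $\tau$ is to be estimated at the origin. For a source $y$, define the functions of $x$
$$l_0=|x|,\quad l_1=|x-y|,\quad e_i=\nabla l_i,\quad L=\frac{l_0l_1}{l_0+l_1},\quad D=l_0+l_1-|y|.$$
Thus $D$ is the extra length of the path from $y$ to $0$ through $x$. We have $\frac12\min l_i\le L\le\min l_i$ and $0\le D\le2\min l_i\le4L$. Also $|\nabla L|\le1$, and $|\nabla^jL|+|\nabla^jD|\le C_jL^{1-j}$ for $j\ge0$. The law of cosines gives
\begin{equation}\label{eq-B}
B:=|\nabla D|^2=2e_0\cdot\nabla D=2e_1\cdot\nabla D=\frac{2D}L-\frac{D^2}{l_0l_1}\in\Big[\frac DL,\frac{2D}L\Big].
\end{equation}
Let $\beta=\theta/10$, $0<\alpha\le\beta$, $\Lambda=L^\alpha$ and $z=D/\Lambda$. We perturb $F^0=-2\gamma\log G(x-y)=l_1+(n-1)\gamma\log l_1$ to
$$F^\pm=F^0+\Xi^\pm,\qquad\Xi^-=z,\qquad\Xi^+=\Lambda\,\xi(z),\quad\xi(z)=\frac{(1+z)^\beta-1}\beta-z.$$
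For $L\ge1$ we have $-D\le\Xi^+\le0\le\Xi^-\le D$. The term $\Xi^-$ suppresses the fronts that do not head for the origin, and $\Xi^+$ turns them towards it. Put $W_+=\Lambda(1+z)^\beta$, $W_-=\Lambda(1+z)$ and $\sigma_\pm=W_\pm L^{-1/2}$.

\begin{lemma}\label{le-kernel}
If $\alpha$ is small enough, then for $L\ge1$, uniformly in $y$,
\begin{gather}
|\nabla^j(F^\pm+|x|)|\le C\sigma_\pm^j\quad(1\le j\le4),\qquad|\nabla^j\cP[F^\pm]|\le C\sigma_\pm^{2+j}\quad(0\le j\le2),\label{eq-size}\\
\pm\cP[F^\pm]\le CL^{-1-\alpha}.\label{eq-sign}
\end{gather}
\end{lemma}
\pf
Step I. Write $f\in\cS(w)$ if $|\nabla^jf|\le C_jwL^{-j/2}$ for all $j\ge0$. These classes multiply in the obvious way, and $w\in\cS(w)$ implies $w^p\in\cS(w^p)$ for real $p$. By \eqref{eq-B}, $D\in\cS(1+D)$. So $w\in\cS(w)$ for $w=l_0,l_1,L,\Lambda,\Lambda+D$, and $B\in\cS((\Lambda+D)/L)$.

We drop the signs and regard $\Psi=D+\Xi$ as a function of $(D,\Lambda)$. It equals $D+D/\Lambda$ or $(\Lambda^{1-\beta}(\Lambda+D)^\beta-\Lambda)/\beta$. In both cases
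$$\Psi\in\cS(W),\qquad\Psi_D\in\cS(W/(\Lambda+D)),\qquad\Psi_\Lambda\in\cS(W/\Lambda).$$
Hence $e_0\cdot\nabla\Psi=\frac12\Psi_DB+\Psi_\Lambda e_0\cdot\nabla\Lambda\in\cS(W/L)$. For $f=F+|x|=|y|+(n-1)\gamma\log l_1+\Psi$ we obtain $\nabla f\in\cS(WL^{-1/2})$ and
$$\cP[F]=-2e_0\cdot\nabla f+|\nabla f|^2+2\gamma(n-1)/l_0-2\gamma\Delta f\in\cS(W^2/L).$$
Since $W\ge1$, this proves \eqref{eq-size}.

Step II. We have $\cP[F^0]=O(l_1^{-2})$, and therefore
\begin{equation}\label{eq-PF}
\cP[F]=2e_1\cdot\nabla\Xi+|\nabla\Xi|^2+O\big(L^{-1}|\nabla\Xi|+|\Delta\Xi|+L^{-2}\big).
\end{equation}
For $\Xi^-$ we have $|\nabla^j\Xi^-|\le CL^{1-j-\alpha}$ and $2e_1\cdot\nabla\Xi^-\ge\Lambda^{-1}(B-2\alpha D/L)\ge0$. This gives \eqref{eq-sign} for the lower sign.

For $\Xi^+$, put $w=-\xi'(z)=1-(1+z)^{\beta-1}$, $\omega=\xi-z\xi'$ and $\mathfrak m=w(1-w)D/L\le1$. Inspection at $z=0$ and $z=\infty$ shows that
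$$0\le w\le\min\{z,1\},\qquad|z\xi''|\le Cw,\qquad|\omega|\le Cw(1-w)z.$$
Here and in the rest of this step, $C$ does not depend on $\alpha$. Since $|\nabla\Lambda|+|\Delta\Lambda|\le C\alpha\Lambda/L$ and $|\nabla D-z\nabla\Lambda|^2\le CD/L$,
\begin{align*}
\nabla\Xi^+&=-w\nabla D+\omega\nabla\Lambda=-w\nabla D+O(\alpha\mathfrak m),\\
\Delta\Xi^+&=-w\Delta D+\Lambda^{-1}\xi''|\nabla D-z\nabla\Lambda|^2+\omega\Delta\Lambda=O(w/L+\alpha\mathfrak m).
\end{align*}
By \eqref{eq-B} and \eqref{eq-PF}, for small $\alpha$,
$$\cP[F^+]\le-w(1-w)B+C\alpha\mathfrak m+\frac{Cw}L+\frac C{L^2}\le\frac wL\Big(C-\frac{(1-w)D}2\Big)+\frac C{L^2}.$$
Now $(1-w)D\ge D/(1+z)\ge\frac12\min\{D,\Lambda\}$. So the bracket is negative unless $\min\{D,\Lambda\}\le4C$, and in that case $w\le4C/\Lambda$. This proves \eqref{eq-sign}.
\eop

Fix such an $\alpha$ and assume $\rho(0)\ge4$. Put $h_0=H_E(0)$ and $L_0(x)=\min\{|x|,\rho(x)\}$. Where $L_0\ge4$, we have $L\ge L_0/3$ for all $y\in E_1$. There we define
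$$H^\pm(x)=-2\gamma\log\int_{E_1}e^{-F^\pm/(2\gamma)}dy,\qquad\text{so that}\quad H^+\le H_E\le H^-.$$
With $p=1+\alpha/2$ and a parameter $R\ge8$, let
$$q(h)=(R^2+h^2)^{-p/2}+(R^2+(h-h_0)^2)^{-p/2}.$$
Then $\int_\R q\le C$ and $|q'|+|q''|\le Cq/R$.

The bound $|\Xi^\pm|\le2|x|$ and the Lipschitz continuity of $\log G$ outside $B_1$ give $|H^\pm-h_0|\le C|x|$. The bound $\Xi^-\le2l_1$ gives $H^\pm\le C\rho$, and \eqref{eq-log} gives $H^-\ge-C$. Hence, with $c$ independent of $R$,
\begin{equation}\label{eq-qlow}
q(H^-)\ge c(R+L_0)^{-p},\qquad q(H^+)\ge c(R+L_0)^{-p}\quad\text{where }H^+\ge0.
\end{equation}

\begin{lemma}\label{le-phases}
For every $C_1$, the following holds if $R$ is large. The pair $(H^+,q)$ satisfies \eqref{eq-phase} with the upper sign wherever $L_0\ge R/2$ and $H^+\ge0$. The pair $(H^-,q)$ satisfies it with the lower sign wherever $L_0\ge R/2$ and $H^--H_E\le C_1L_0^\alpha$.
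\end{lemma}
\pf
Let $\mathbb E$ be the average over $y\in E_1$ with weight $e^{-F^\pm/(2\gamma)}$ at the given point. We claim that
\begin{equation}\label{eq-moment}
(\mathbb E\,\sigma_\pm^4)^{1/4}\le CL_0^{2\beta-1/2},
\end{equation}
where $C$ may depend on $C_1$. For the upper sign this follows from $\sigma_+\le CL^{\alpha+\beta-1/2}$. For the lower sign, $\mathbb E\,e^{z/(2\gamma)}=e^{(H^--H_E)/(2\gamma)}$. So the event $z>C_1L_0^\alpha+k$ has probability at most $e^{-k/(2\gamma)}$, and $\mathbb E(1+z)^4\le CL_0^{4\alpha}$. As $\sigma_-=(1+z)L^{\alpha-1/2}$, the claim follows.

For any smooth $F$ we have $4\gamma^2\Delta e^{-F/(2\gamma)}=(1+\cP[F])e^{-F/(2\gamma)}$. Hence $\cP[H^\pm]=\mathbb E\,\cP[F^\pm]$. Replacing $F^\pm$ by $F^\pm+|x|$ does not change $\mathbb E$, and it turns $H^\pm$ into $H^\pm+|x|$.

We now differentiate under the integrals. A derivative of order $j$ of $H^\pm+|x|$ is a sum of products of averages of products of derivatives of $F^\pm+|x|$, of total order $j$. The same holds for $\cP[H^\pm]$, with one additional factor $\nabla^i\cP[F^\pm]$, $i\le j$, whose order counts towards the total. By \eqref{eq-size}, \eqref{eq-sign}, \eqref{eq-moment} and H\"older's inequality,
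$$|K|+|\Delta H^\pm|\le CL_0^{4\beta-1},\qquad|\nabla K|+|\Delta K|\le CL_0^{6\beta-3/2},\qquad\pm\cP[H^\pm]\le CL_0^{-1-\alpha}.$$
Since $\alpha\le\beta=\theta/10<1/40$, we have $p(1-\theta)<1-4\beta$ and $p<1+\alpha<3/2-6\beta$. By \eqref{eq-qlow}, $q\ge cL_0^{-p}$. So \eqref{eq-phase} holds for large $R$.
\eop

{\it\bfseries Proof of Theorem \ref{th-main}.}
It suffices to prove that $\tau\ge H_E-C$ and $\hat\tau\le H_E+C$ outside $E$. The assertion on $|u-\kappa|$ then follows from Lemma \ref{le-basic}(i) and (ii).

Step I: $\tau(0)\ge h_0-C$. Fix a large $R$ and let
$$\Omega=\{x:|x|>R,\ \rho(x)>4,\ H^+(x)>R\}.$$
Since $H^+\le H_E$, \eqref{eq-log} gives $\rho\ge R/2\ge\rho_*$ in $\Omega$. By Lemma \ref{le-phases}, $(H^+,q)$ is an upper phase there.

The claim is trivial for bounded $\rho(0)$, so we may assume that $\rho(0)$ is large in terms of $R$. Then $\Omega$ contains the shell $\{R<|x|\le R+3\}$. The set $\Omega^*=\Omega\cup\overline B_R$ is open, $\rho\ge\rho_*$ in $\Omega^*$, and $H^+=R$ on $\partial\Omega^*$.

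In the collar of $\Omega^*$ we have $R<H^+\le R+4$, so $\ell$ is bounded there. Choose $Q(h)=C_2+\int_{-\infty}^hq$ with $C_2$ so large that $T+\ell<0$ in this collar. In the shell we have $T\ge t_1:=h_0-C$. Hence $U$, extended by zero to $\overline B_R$, is an upper solution for $t<t_1$. The proof of Lemma \ref{le-trap}(i) applies in $\Omega^*$ and gives $u(t,0)=0$ for $t<t_1$.

Step II: $\hat\tau\le H_E+C$. Fix a large $h_1$ and let
$$M=\sup\{\hat\tau(x)-H_E(x):x\notin E,\ H_E(x)\le h_1\}.$$
By \eqref{eq-log} and \eqref{eq-crude}, $M<\infty$. We must bound $M$ independently of $h_1$, and we may assume $M\ge1$. Place the origin at any point of the set in this supremum, and put $S=R+M^{1/\alpha}$. We will prove
\begin{equation}\label{eq-boot}
\hat\tau(0)-h_0\le C_2+C\log S.
\end{equation}
In this step $C$ is independent of $R$, $M$ and $h_1$, the number $R$ is a large constant, and $C_2=C_2(R)\ge0$. If $\rho(0)\le10S$, then \eqref{eq-boot} follows from \eqref{eq-crude}. So let $\rho(0)>10S$.

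On $\{L_0\ge4\}$, form $T=H^-+Q(H^-)$ and $\ell$ with $Q(h)=C_2+\int_{-\infty}^hq$. Then $T\ge H^-+C_2\ge H_E+C_2$, and $0<\ell\le C\log(R+L_0)$ by \eqref{eq-qlow}. Using \eqref{eq-crude}, choose $C_2$ such that $T\ge\hat\tau+C_*\ell$ where $\rho\le R$.

Put $t_1=h_0-\frac32S+C_2$. For $|x|\le S$ and $y\in E_1$ we have $|x-y|\ge|y|-S\ge|y|/2$. So $H_E(x)\ge h_0-S-C$, and $T(x)\ge t_1$ if $R$ is large. Therefore the set
$$\mathcal B=\{x:L_0(x)\ge4,\ T(x)<t_1,\ T(x)<\hat\tau(x)+C_*\ell(x)\}$$
lies in $\{|x|>S,\ \rho>R\}$.

On $\mathcal B$ we have $H_E<h_0\le h_1$ and $M\le|x|^\alpha$. Hence
$$H^--H_E\le\hat\tau-H_E+C_*\ell\le\min\{M,\,C\log(2+\rho)\}+C\log L_0\le CL_0^\alpha.$$
The gradients of $H^-$ and $H_E$ are bounded. So $H^--H_E\le C_1L_0^\alpha$ in $\Omega=\{\dist(\cdot,\mathcal B)<2\}$, with $C_1$ independent of $R$. By Lemma \ref{le-phases}, $(H^-,q)$ is a lower phase in $\Omega$ for large $R$, and $T\ge0$ there.

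The collar of $\Omega$ is disjoint from $\mathcal B$. So each of its points satisfies $T\ge t_1$ or $T\ge\hat\tau+C_*\ell$. Lemma \ref{le-trap}(iii) and (ii) now give
\begin{equation}\label{eq-reach}
\hat\tau(x)\le T(x)+C\qquad\text{whenever }L_0(x)\ge4\text{ and }T(x)+3<t_1
\end{equation}
for $x\in\mathcal B$. For $x\notin\mathcal B$, \eqref{eq-reach} holds by the definition of $\mathcal B$.

Cover $\mathbb S^{n-1}$ by $CS^{n-1}$ caps of radius $1/S$. The cone over one of them, with center $\omega$, carries at least the fraction $cS^{1-n}$ of $\int_{E_1}G(y)\,dy$. Let $x'=2S\omega$. For $y\in E_1$ in this cone, $|x'-y|\le|y|-2S+2$, and so $\Xi^-\le D\le2$ at $x'$. Therefore
$$T(x')\le h_0-2S+C_2+C\log S,$$
which is less than $t_1-3$ for large $R$. By \eqref{eq-radial} and \eqref{eq-reach},
$$\hat\tau(0)\le\hat\tau(x')+2S+C\log S\le h_0+C_2+C\log S.$$
This is \eqref{eq-boot}. Taking the supremum gives $M\le C_2+C\log(R+M^{1/\alpha})$, which bounds $M$ independently of $h_1$.
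\eop

\section{Convergence to the sharp traveling wave}

We keep the normalization \eqref{eq-A}. We need the reflection argument that goes back to Jones \cite{Jones}. If $u_0$ vanishes in a half space $\{x\cdot e\ge k\}$ and $\bar x$ is the mirror image of $x$ in its boundary, then
\begin{equation}\label{eq-reflect}
u(t,x)\le u(t,\bar x)\qquad\text{for }x\cdot e\ge k.
\end{equation}
Indeed, $z=(u(t,x)-u(t,\bar x))_+$ vanishes on the hyperplane. So we can test \eqref{eq-kato} with $(x\cdot e-k)_+e^{-\langle x-ke\rangle}$ and apply Gronwall's lemma. In particular $u$ is nonincreasing in the direction $e$ in this half space.

\begin{lemma}[Liouville property]\label{le-liouville}
Let $|e|=1$ and $s=t-e\cdot x$. Let $v$ solve \eqref{eq-A} in $\R\times\R^n$, with $0\le v\le\kappa$. Suppose that $v$ is nonincreasing in the direction $e$, that $v=0$ for $s\le-C_0$, and that $v\to\kappa$ uniformly as $s\to+\infty$. Then $v=\phi(s-s_0)$ for some $s_0$.
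\end{lemma}
\pf
We may assume that $v\ge\kappa-\delta$ for $s\ge C_0$. The translates of $v$ that preserve $s$ are equicontinuous, and their limits satisfy the same hypotheses.

If $v_1\le v_2$ are entire solutions, then $w=A(v_2)-A(v_1)$ satisfies $w_t-A'(v_2)\Delta w+kw\ge0$ in $\{v_1>0\}$, with $k$ locally bounded, because $b$ is nondecreasing. So the strong maximum principle holds in this set.

Step I. We claim that $\sup_{s\le S}v<\kappa$ for each $S$. Otherwise a limit of translates takes the value $\kappa$ at some time. By the strong maximum principle, the set where it equals $\kappa$ at that time is open and closed in $\R^n$. This is impossible, since it vanishes for $s\le-C_0$.

Step II. Fix $h\in\R^n$. For $\sigma\ge0$ let $v^\sigma(t,x)=v(t+\sigma+e\cdot h,x+h)$ and $z=(v-v^\sigma)_+$. Let $\zeta=Z(s)e^{-\lambda\langle x\rangle/4}$, where $Z$ is smooth, positive, decreasing, and proportional to $e^{-\lambda s}$ for large $s$. Then $\zeta$ and its derivatives are integrable on $\{s\ge-C_0\}$, which contains the support of $z$. As $\zeta(t+r,x)\le\zeta(t,x)$, \eqref{eq-kato} gives
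\begin{equation}\label{eq-L1}
\iint z\,\mathcal M\,dx\,dt\ge0,\qquad\mathcal M:=\zeta_t+\tilde a\Delta\zeta+(\tilde b-\tilde d)\zeta.
\end{equation}
Let $N=2+\max_{[0,\kappa]}b'$, and fix $\delta_1\in(0,\kappa/2)$ with $A'(\delta_1)(N+\lambda)^2\le1$. At a point where $z>0$, we have $\mathcal M<0$ in each of two cases.

(a) $v^\sigma\ge\kappa-\delta$, and $Z$ is locally proportional to $e^{-\lambda s}$. Then $\mathcal M/\zeta\le-\lambda+a_\infty(5\lambda/4)^2+\lambda/24<0$ by \eqref{eq-delta}.

(b) $v<\delta_1$, and $Z$ is locally proportional to $e^{-Ns}$. Then $\mathcal M/\zeta\le-1$.

If $\sigma\ge2C_0$ and $Z=e^{-\lambda s}$, case (a) holds wherever $z>0$. So \eqref{eq-L1} gives $v\le v^\sigma$ for $\sigma\ge2C_0$.

Step III. Let $\sigma^*\ge0$ be the least number such that $v\le v^\sigma$ for all $\sigma\ge\sigma^*$. Suppose that $\sigma^*>0$. We claim that $v^{\sigma^*}-v$ has a positive infimum on
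$$\mathcal K=\{v\ge\delta_1,\ s\le C_0+1\}.$$
If not, a limit $\hat v$ of translates satisfies $\hat v\le\hat v^{\sigma^*}$, with equality at a point $(\hat t,0)$ where $\hat v>0$. By monotonicity, $\hat v(\hat t,\cdot)$ is positive on the ray in the direction $-e$, and this ray enters $\{s>C_0\}$. The strong maximum principle gives $\hat v=\hat v^{\sigma^*}$ in $\{s>C_0,\ t\le\hat t\}$.

Given $j\in\mathbb N$, take a point with $s=C_0+1$ and with $t$ so negative that this identity can be applied $j$ times. The value of $\hat v$ there equals its value at a point with $s=C_0+1+j\sigma^*$. As $j\to\infty$, this contradicts Step I for $\hat v$. The claim is proved.

By uniform continuity, $v<v^\sigma$ on $\mathcal K$ for all $\sigma\in(0,\sigma^*)$ close to $\sigma^*$. Choose $Z=e^{-Ns}$ for $s\le C_0$, and $Z$ proportional to $e^{-\lambda s}$ for $s\ge C_0+1$. Where $z>0$, either $s>C_0+1$ and (a) holds, or $v<\delta_1$, so that $s<C_0$ and (b) holds. By \eqref{eq-L1}, $z\equiv0$. This contradicts the minimality of $\sigma^*$.

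Hence $v(t,x)\le v(t+e\cdot h,x+h)$ for all $h$, so $v$ depends only on $s$. It is a nondecreasing sharp wave, and the uniqueness in Theorem \ref{th-wave} completes the proof.
\eop

{\it\bfseries Proof of Theorem \ref{th-convex}.}
Let $\rho_j=\rho(x_j)\to\infty$. It suffices to prove both assertions along a subsequence, so we may assume that $e_j=\nabla\rho(x_j)\to e$.

The points $y\in E_1$ with $|x_j-y|>\rho_j+\sqrt{\rho_j}$ contribute a vanishing fraction of the integral \eqref{eq-HE} at $x_j+z$, locally uniformly in $z$. For the other points, convexity gives $(x_j-y)\cdot e_j\ge\rho_j-1$, so $(x_j-y)/|x_j-y|\to e$ uniformly. It follows that
$$H_E(x_j+z)-H_E(x_j)\to e\cdot z\qquad\text{locally uniformly.}$$
Along a subsequence, $v_j(t,z)=u(t+H_E(x_j),x_j+z)$ converges locally uniformly to an entire solution $v$. By Theorem \ref{th-main}, Lemma \ref{le-basic}(i) and \eqref{eq-reflect}, $v$ satisfies the hypotheses of Lemma \ref{le-liouville}. So $v=\phi(t-e\cdot z-s_0)$.

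Let $z_j\to z$ and $\tau_j=\tau(x_j+z_j)-H_E(x_j)$. The positivity of $\phi$ gives $\limsup\tau_j\le s_0+e\cdot z$. For the reverse inequality fix $\varepsilon\in(0,1)$. By Theorem \ref{th-main} there is $t_0$, independent of $j$, such that $v_j=0$ in $B_\varepsilon(z_j)$ for $t\le t_0$. Also $v_j\to0$ uniformly on $[t_0,s_0+e\cdot z-2\varepsilon]\times\overline B_\varepsilon(z_j)$. Lemma \ref{le-basic}(iii) gives $\tau_j\ge s_0+e\cdot z-2\varepsilon$ for large $j$.

Thus $\tau_j\to s_0+e\cdot z$, which proves the second assertion. It also shows that $u(\tau(x_j)+t,x_j)\to\phi(t)$ locally uniformly in $t$. Both functions vanish for $t\le0$. For large $t$ both are close to $\kappa$, uniformly in $j$, by Theorem \ref{th-main}. This proves the first assertion.
\eop

As in \cite{DQZ,RR}, convergence of the shift will follow from convergence along a sequence together with a stability property.

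\begin{lemma}[Stability]\label{le-stable}
Let $u_0$ be carried by a convex set. Let $H$ be smooth for large $\rho$ and satisfy, as $\rho\to\infty$,
$$H/\rho\to1,\qquad|K|+|\Delta H|=O(\rho^{-1}),\qquad|\nabla K|+|\Delta K|+|\cP[H]|=O(\rho^{-2}).$$
Let $\varepsilon\in(0,1)$. If $|\tau-H|\le\varepsilon$ on $\{R<H<R+4\}$ for arbitrarily large $R$, then $|\tau-H|\le3\varepsilon$ wherever $\rho$ is large.
\end{lemma}
\pf
Fix $\sigma>0$ with $2\sigma\le\min\{q_*,q_\varepsilon,\varepsilon\eta/2\}$. For a large $R$ as in the hypothesis, let $\Omega=\{H>R\}$ and
$$q(h)=\sigma e^{-\eta(h-R)/2}+h^{-1-\theta},\qquad Q(h)=2\varepsilon+\int_R^hq\in[2\varepsilon,3\varepsilon].$$
Then $(H,q)$ is both an upper and a lower phase in $\Omega$. The collar lies in $\{R<H<R+4\}$, and $q\ge\sigma/2$ there. By Theorem \ref{th-convex}, for large $R$,
$$|A(u(t,x))-\Theta(t-\tau(x))|\le c_0q\qquad\text{for all $t$ and all $x$ in the collar.}$$
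In the collar the upper barrier has $T\le\tau-\varepsilon$, and the lower barrier has $T\ge\tau+\varepsilon$. By Lemma \ref{le-barrier}(iii), they lie above and below $u$ there. By Lemma \ref{le-trap}(i) and (ii), the same holds over all of $\Omega$. Comparing the supports gives $H-Q(H)\le\tau\le H+Q(H)$ in $\Omega$.
\eop

{\it\bfseries Proof of Theorem \ref{th-compact}.}
If $u$ vanished on $[0,r]\times\R^n$, the equation would force $b(u_0)\equiv0$, that is, $u_0\equiv0$. So after a time shift of at most $r$ the data are carried by $E=\{0\}$; their support stays compact by Lemma \ref{le-basic}(iii). By Theorems \ref{th-main} and \ref{th-convex}, the function
$$\sigma(x)=|x|+(n-1)\gamma\log|x|-\tau(x)$$
is bounded for $|x|\ge1$, and
\begin{equation}\label{eq-slow}
\sigma(x+z)-\sigma(x)\to0\quad\text{as }|x|\to\infty,\text{ locally uniformly in }z.
\end{equation}

Let $\omega,\omega'\in\mathbb S^{n-1}$, $\varepsilon\in(0,1)$ and $h=R_0|\omega-\omega'|+\varepsilon$. The hyperplane bisecting $l\omega$ and $(l+h)\omega'$ has distance at least $lh/(l|\omega-\omega'|+h)$ from the origin. This is at least $R_0$ once $l\varepsilon\ge R_0h$. Then \eqref{eq-reflect}, applied to the original data, gives $\tau(l\omega)\le\tau((l+h)\omega')$. With \eqref{eq-slow} we obtain
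$$|\sigma(l\omega)-\sigma(l\omega')|\le R_0|\omega-\omega'|+o(1)\quad\text{as }l\to\infty,$$
uniformly in $\omega,\omega'$. By the Arzel\`a--Ascoli argument, along some sequence $l_j\to\infty$ the functions $\sigma(l_j\,\cdot)$ converge uniformly on $\mathbb S^{n-1}$ to an $R_0$-Lipschitz function $s_\infty$.

Given $\varepsilon$, choose a smooth $g$ on $\mathbb S^{n-1}$ with $|g-s_\infty|\le\varepsilon/2$, and put
$$H=|x|+(n-1)\gamma\log|x|-g(x/|x|),\qquad R_j=l_j+(n-1)\gamma\log l_j.$$
This $H$ satisfies the estimates required in Lemma \ref{le-stable}. The set $\{R_j<H<R_j+4\}$ lies within bounded distance of $\partial B_{l_j}$. So $|\tau-H|\le\varepsilon$ on it for large $j$, by \eqref{eq-slow}. The lemma gives $|\sigma(x)-s_\infty(x/|x|)|\le4\varepsilon$ for large $|x|$. Thus
\begin{equation}\label{eq-final}
\tau(x)=|x|+(n-1)\gamma\log|x|-s_\infty(x/|x|)+o(1)\qquad\text{as }|x|\to\infty.
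\end{equation}

By \eqref{eq-reflect}, $u(t,\cdot)$ is nonincreasing along rays outside $B_{R_0}$. For large $t$ it is positive on $\overline B_{R_0}$. So its positivity set $\{\tau<t\}$ has the stated form, and \eqref{eq-final} gives the expansion of $R(t,\omega)$.

By Theorems \ref{th-main} and \ref{th-convex}, $u(t,x)-\phi(t-\tau(x))\to0$ uniformly in $x\ne0$ as $t\to\infty$. Where $\big||x|-t\big|\le\sqrt t$, we insert \eqref{eq-final} and use $\log|x|=\log t+o(1)$. Elsewhere, $\phi(t-\tau(x))$ and the profile in the statement are both zero or both uniformly close to $\kappa$. This completes the proof.
\eop

{\it\bfseries Proof of Corollary \ref{co-half}.}
By \eqref{eq-half}, $u_0$ is carried by $E=\Pi$, and $\rho=-\xi$ outside $E$. Let $\rho(x)\ge2$ and $l>\rho-1$. The sphere $\partial B_l(x)$ meets $E_1$ in a cap of area comparable to $(l(l-\rho+1))^{(n-1)/2}$. Integration in $l$ gives $H_E=\rho+O(1)$. The first two assertions now follow from Theorems \ref{th-main} and \ref{th-convex}.

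If $u_0$ is periodic, so is $\sigma$. In this case, and also if $n=1$, Theorem \ref{th-convex} shows that the oscillation of $\sigma$ on $\{R<\rho<R+4\}$ tends to zero as $R\to\infty$. Along a sequence of such slabs, $\sigma$ therefore converges uniformly to a constant $\sigma_\infty$. Lemma \ref{le-stable} with $H=\rho-\sigma_\infty$ gives $\sigma\to\sigma_\infty$ uniformly as $\rho\to\infty$.
\eop

\begin{thebibliography}{99}
\small

\bibitem{BH} H. Berestycki and F. Hamel, Generalized travelling waves for reaction-diffusion equations, {\em Contemp. Math.}, 446 (2007), 101--123.

\bibitem{Biro} Z. Bir\'o, Stability of travelling waves for degenerate reaction-diffusion equations of KPP-type, {\em Adv. Nonlinear Stud.}, 2 (2002), 357--371.

\bibitem{Carrillo} J. Carrillo, Entropy solutions for nonlinear degenerate problems, {\em Arch. Ration. Mech. Anal.}, 147 (1999), 269--361.

\bibitem{DF} E. DiBenedetto and A. Friedman, H\"older estimates for nonlinear degenerate parabolic systems, {\em J. Reine Angew. Math.}, 357 (1985), 1--22.

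\bibitem{DGQ} Y. Du, A. G\'arriz and F. Quir\'os, Travelling-wave behaviour in doubly nonlinear reaction-diffusion equations, arXiv:2009.12959.

\bibitem{DQZ} Y. Du, F. Quir\'os and M. Zhou, Logarithmic corrections in Fisher--KPP type porous medium equations, {\em J. Math. Pures Appl.}, 136 (2020), 415--455.

\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, {\em Arch. Ration. Mech. Anal.}, 65 (1977), 335--361.

\bibitem{GHR} H. Guo, F. Hamel and L. Rossi, Reaction-diffusion equations in periodic media: spreading speeds and spreading sets, arXiv:2609.18795.

\bibitem{HR} F. Hamel and L. Rossi, Spreading, flattening and logarithmic lag for reaction-diffusion equations in $\R^N$: old and new results, arXiv:2307.03555.

\bibitem{Jones} C. K. R. T. Jones, Asymptotic behaviour of a reaction-diffusion equation in higher space dimensions, {\em Rocky Mountain J. Math.}, 13 (1983), 355--364.

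\bibitem{Kiyono} R. Kiyono, Convergence to pushed fronts and the behavior of level sets in monostable reaction-diffusion equations, arXiv:2602.09806.

\bibitem{LMY} C. Liu, M. Mei and J. Yang, Global stability of traveling waves for nonlocal time-delayed degenerate diffusion equation, {\em J. Differential Equations}, 306 (2022), 60--100.

\bibitem{MN} H. Matano and M. Nara, Large time behavior of disturbed planar fronts in the Allen--Cahn equation, {\em J. Differential Equations}, 251 (2011), 3522--3557.

\bibitem{MXY} M. Mei, T. Xu and J. Yin, Monotone reducing mechanism in delayed population model with degenerate diffusion, {\em J. Differential Equations}, 342 (2023), 490--500.

\bibitem{Otto} F. Otto, $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations, {\em J. Differential Equations}, 131 (1996), 20--38.

\bibitem{RRR} J.-M. Roquejoffre, L. Rossi and V. Roussier-Michon, Sharp large time behaviour in $N$-dimensional Fisher--KPP equations, {\em Discrete Contin. Dyn. Syst.}, 39 (2019), 7265--7290.

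\bibitem{RR} J.-M. Roquejoffre and V. Roussier-Michon, Sharp large time behaviour in $N$-dimensional reaction-diffusion equations of bistable type, arXiv:2101.07333.

\bibitem{PME} J. L. V\'azquez, {\em The Porous Medium Equation: Mathematical Theory}, Clarendon Press, Oxford, 2007.

\bibitem{Non20} T. Xu, S. Ji, M. Mei and J. Yin, Variational approach of critical sharp front speeds in degenerate diffusion model with time delay, {\em Nonlinearity}, 33 (2020), 4013--4029.

\bibitem{XJMY} T. Xu, S. Ji, M. Mei and J. Yin, Propagation speed of degenerate diffusion equations with time delay, {\em J. Dynam. Differential Equations}, doi:10.1007/s10884-022-10182-x; arXiv:2011.14813.

\bibitem{JNLS} T. Xu, S. Ji, M. Mei and J. Yin, Convergence to sharp traveling waves of solutions for Burgers-Fisher-KPP equations with degenerate diffusion, {\em J. Nonlinear Sci.}, 34 (2024), Paper No. 44.

\end{thebibliography}

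\end{document}
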